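\documentclass[letterpaper, 12pt]{amsart}

\usepackage{amsmath,amssymb,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\Sym}{\operatorname{Sym}}

\begin{document}

\title[Generation of Algebras over Noetherian Rings]{Generation of Algebras over Finite-Dimensional Noetherian Rings}
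\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Algebra Generation Problem asks how many elements are needed to generate a commutative algebra $A$ over a ring $R$. Over an infinite field, Holme, Kaliman, and Srinivas give an upper bound analogous to Whitney's embedding theorem. This bound fails over a finite field and over $\ZZ$, since $\Spec(A)$ may have more closed points of some degree than affine $n$-space has. In 1974, Pleasants showed that this is the only obstruction to generating the ring of integers of a number field by $n\geqslant 2$ elements. In this paper, we prove that, in the Whitney range, it is the only obstruction for every finitely generated algebra over every finite-dimensional Noetherian ring. For instance, a finitely generated regular domain of characteristic $0$ and dimension $\delta$ is generated by $n\geqslant 2\delta$ elements if and only if it has no more maximal ideals of any index than $\ZZ[T_1,\ldots,T_n]$ has. Our theorem contains the results just mentioned as well as Forster's bound for modules. We also show that long generating tuples are unique up to elementary automorphisms, which extends the uniqueness theorem of Nori, Kaliman, and Srinivas from infinite fields to finite fields, to $\ZZ$, and to all other finite-dimensional Noetherian rings.
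\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}\label{sec:intro}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

By the Algebra Generation Problem, we mean the problem of finding the least number $\mu_R(A)$ of elements that generate a commutative algebra $A$ over a commutative ring $R$. In geometric terms, we seek the smallest affine space $\Aff^n_R$ that contains $\Spec(A)$ as a closed subscheme. The arithmetic side of the problem goes back to Dedekind, who found a cubic number field whose ring of integers has three maximal ideals of index $2$. Since $\ZZ[T]$ has only two, no single element generates this ring.

Three lines of research bear on the problem.

In the first, $R$ is an infinite field. Holme~\cite{Hol}, Kaliman~\cite{Kal}, and Srinivas~\cite{Sri} show that a smooth affine variety of dimension $r$ embeds into $\Aff^{2r+1}$. A singular variety embeds into $\Aff^n$ as soon as $n$ is at least $2r+1$ and at least the dimension of the total Zariski tangent space. With one more coordinate, the embedding is unique up to an automorphism of the ambient space; this is due to Nori, Kaliman, and Srinivas~\cite{Kal}~\cite{Sri}. These results rest on general linear projections, which need not exist over a finite field.

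In the second, $A$ is module-finite over $R$. The model here is Forster's bound on the number of generators of a module~\cite{For}, which was refined by Swan~\cite{Swa} and Eisenbud--Evans~\cite{EE}. First and Reichstein~\cite{FR} prove that a module-finite algebra whose closed fibers are generated by $n$ elements is generated by $n+d$ elements, where $d$ is the dimension of the maximal spectrum of $R$. In dimension $1$, more is known. Answering a question of Browkin (see~\cite{KMP2}), Pleasants~\cite{Ple} proves that Dedekind's obstruction is the only obstruction to generating the ring of integers of a number field by $n\geqslant 2$ elements. Lenstra~\cite[Theorem~2.10]{KP} and Kravchenko--Mazur--Petrenko~\cite{KMP1}~\cite{KMP2} extend this kind of analysis to noncommutative orders.

In the third, $R$ is a finite field, and the main tool is Poonen's closed point sieve~\cite{Poo}. Nguyen~\cite{Ngu} (see also~\cite{Gun}) proves that a smooth projective variety of dimension $r$ embeds into $\PP^n$, for $n\geqslant 2r+1$, unless it has more closed points of some degree than $\PP^n$ has. The same count governs embeddings of finite schemes, where \v{C}esnavi\v{c}ius calls it the \textit{finite field obstruction}~\cite[Section~3]{Ces}.

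Taken together, these theorems raise an evident question: \textit{In the range of Whitney's embedding theorem, is Dedekind's obstruction always the only one?} To our knowledge, the question has remained open even for affine arithmetic surfaces. We answer it affirmatively in every dimension, over every finite-dimensional Noetherian ring, and with no restriction on singularities. For regular rings, the answer can be read from the zeta function.

\begin{theorem}[{cf.~Corollary~\ref{corollary:regular}}]\label{theorem:short}
Let $A$ be a regular domain of Krull dimension $\delta$ that is finitely generated as a ring. Let $n\geqslant 2\delta$ if $A$ has characteristic $0$, and let $n\geqslant 2\delta+1$ otherwise. Then $A$ is generated as a ring by $n$ elements if and only if, for every prime power $Q$, the ring $A$ has no more maximal ideals of index $Q$ than $\ZZ[T_1,\ldots,T_n]$ has.
\end{theorem}

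Our main theorem contains Theorem~\ref{theorem:short} along with the theorems of Forster, Pleasants, and Holme--Kaliman--Srinivas. In its statement, $\kappa(x)$ is the residue field at a prime ideal $x$, and $\Omega_{A/R}$ is the module of K\"ahler differentials.

\begin{theorem}[Main Theorem, cf.~Theorem~\ref{theorem:main-later}]\label{theorem:main}
Let $A$ be a finitely generated algebra over a Noetherian ring $R$ of dimension at most $d$, and suppose that the fibers of $\Spec(A)\to\Spec(R)$ have dimension at most $r$. Let $n$ be an integer, and assume the following:
\begin{enumerate}
\item $n\geqslant d+2r+1$.
\item $n\geqslant\dim(A/x)+\dim_{\kappa(x)}(\Omega_{A/R}\otimes_A\kappa(x))$ for every $x\in\Spec(A)$.
\end{enumerate}
Then $A$ is generated by $n$ elements over $R$ if and only if the following holds:
\begin{enumerate}
\setcounter{enumi}{2}
\item For every maximal ideal $\m$ of $R$ with $R/\m$ finite and for every $e\geqslant 1$, the ring $A/\m A$ has no more maximal ideals of degree $e$ over $R/\m$ than $(R/\m)[T_1,\ldots,T_n]$ has.
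\end{enumerate}
\end{theorem}

We also extend the uniqueness theorem of Nori--Kaliman--Srinivas. An automorphism of affine space is \textit{elementary} if it adds to one coordinate a polynomial in the other coordinates.

\begin{theorem}[{cf.~Theorem~\ref{theorem:unique-later}}]\label{theorem:unique}
Assume Conditions \textnormal{(1)--(3)} of Theorem~\ref{theorem:main}, and suppose that $n\geqslant 2(d+r)$ and $n\geqslant d+r+2$. Then any two closed embeddings of $\Spec(A)$ into $\Aff^{n+1}_R$ over $R$ differ by a composite of elementary automorphisms of $\Aff^{n+1}_R$.
\end{theorem}

\noindent The two additional inequalities follow from Condition (1) when $d\leqslant 1\leqslant r$. Thus they cost nothing for schemes of positive relative dimension over a field or a Dedekind domain.

The following ring illustrates what our main theorem adds to the results above.

\begin{example}[{cf.~Example~\ref{example:idempotent-later}}]\label{example:idempotent}
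\textit{For every $N\geqslant 2$, the ring generated over $\ZZ$ by the $N^2$ entries of the universal idempotent $N\times N$ matrix of rank $1$ can be generated by $4N-2$ elements.}
\end{example}

Our proofs use no sieve. Following Forster, Swan, and Eisenbud--Evans, we choose generators one at a time, and at each step we impose conditions at only finitely many generic points. We borrow the name \textit{test points} for these from Baidya~\cite{Bai}. As in the work of Feller--van~Santen~\cite{FS}, the first coordinates of our embedding form a finite map, so properness takes care of itself afterward. The difficulty caused by finite residue fields is an apparent circularity: The closed points at which general position fails depend on the degree of the finite map, and yet the finite map must be chosen with these points in mind. We escape it by writing $d+2r+1=(d+r)+(r+1)$. The finite map uses $d+r$ coordinates. The remaining $r+1$ coordinates can separate any finitely many closed points whose finite residue fields exceed a size that depends only on $A$ and $R$.

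Section~\ref{sec:foundations} fixes notation and records the published results that we use. Section~\ref{sec:finite} treats algebras with finitely many elements, and Section~\ref{sec:module-finite} treats module-finite algebras. Section~\ref{sec:main-lemma} contains our main lemma, which produces finite maps in general position. We prove Theorems~\ref{theorem:short} and~\ref{theorem:main} in Section~\ref{sec:main-theorem} and Theorem~\ref{theorem:unique} in Section~\ref{sec:unique}. Section~\ref{sec:examples} verifies Example~\ref{example:idempotent} and shows that neither threshold in Theorem~\ref{theorem:short} can be lowered in general. A reader interested only in our main theorem may skip Section~\ref{sec:finite}, Lemma~\ref{lemma:mf-unique}, and Section~\ref{sec:unique}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Foundations}\label{sec:foundations}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

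Here we gather the notation and the standard facts on which the later sections depend.

\subsection*{General conventions}

Rings are commutative with unity. Throughout the paper, $R$ is a Noetherian ring, $A$ is a finitely generated $R$-algebra, and $X:=\Spec(A)$. Our theorems are trivial for the zero ring, so we assume that $A\neq 0$. The letters $d$ and $r$ denote nonnegative integers, and the empty space has dimension $-1$. Unless we mention modules, the word \textit{generate} refers to algebras. For a tuple $f$ of elements of $A$, we write $R[f]$ for the subalgebra generated by its entries. We say that $f$ generates a quotient of $A$ if its image does. Congruences between tuples are entrywise.

\subsection*{Moves}

A \textit{move} on a tuple adds to one entry a polynomial over $R$ in the other entries. Two tuples are \textit{equivalent} if finitely many moves carry one to the other. Equivalent tuples generate the same subalgebra, and moves in a quotient of $A$ lift to $A$. A move on $w$ over $R[u]$ is a move on $(u,w)$ over $R$. Three moves carry $(a,b)$ to $(b,-a)$. If the entries of $f$ other than $f_i$ generate $A$, then a single move replaces $f_i$ with any element of $A$ that we like; we call such a move an \textit{exchange}.

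\subsection*{Finite points}

A prime ideal $x$ of a ring is a \textit{finite point} if $\kappa(x)$ is finite, in which case $x$ is maximal and $|\kappa(x)|$ is its \textit{norm}. A Noetherian ring has only finitely many points of a given norm $Q$. Indeed, its quotient by all elements of the form $a^Q-a$ is Noetherian of dimension at most $0$.

For a finite set $Y$ of finite points of $X$, let $J(Y)$ be the intersection of the members of $Y$, and let $\kappa(Y):=A/J(Y)=\prod_{x\in Y}\kappa(x)$. Define
\[
\lambda_R(A):=\sup_Y\,\mu_R(\kappa(Y))\leqslant\mu_R(A).
\]
By the Chinese Remainder Theorem, $\mu_R(\kappa(Y))\leqslant n$ if and only if the members of $Y$ can be matched with distinct maximal ideals of $R[T_1,\ldots,T_n]$ having the same residue fields over~$R$. Hence Condition (3) of Theorem~\ref{theorem:main} says precisely that $\lambda_R(A)\leqslant n$.

If $J$ is an ideal of finite index in $A$ and $a\in A$, then two distinct powers of $a$ agree modulo~$J$. Thus $\varphi(a)\in J$ for some monic $\varphi\in\ZZ[T]$ of positive degree.

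\subsection*{Differentials}

For $x\in X$, let $\Omega(x)$ be the $\kappa(x)$-vector space $\Omega_{A/R}\otimes_A\kappa(x)$. We will often use the following observation.
\begin{itemize}
\item[(D)] If $x$ is a finite point of norm $Q$ and $a\in A$, then $a-a^Q$ lies in $x$ and has the same differential in $\Omega(x)$ as $a$. Consequently, every vector in $\Omega(x)$ has the form $\dd b$ with $b\in x$.
\end{itemize}

\subsection*{The scheme of pairs}

Let $I$ be the kernel of the multiplication map $A\otimes_RA\to A$, and let
\[
P:=P(A/R):=\Proj(\Sym_{A\otimes_RA}(I))\longrightarrow X\times_RX.
\]
The elements $a\otimes 1-1\otimes a$ generate $I$ and define sections of $\mathcal{O}_P(1)$. For each $\xi\in P$, fix a basis of the fiber of $\mathcal{O}_P(1)$ at $\xi$. Evaluating these sections gives a nonzero $R$-linear map $\partial_\xi:A\to\kappa(\xi)$ with $\partial_\xi(1)=0$. If $\alpha_\xi,\beta_\xi:A\to\kappa(\xi)$ are the homomorphisms induced by the two projections, then
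\[
\partial_\xi(ab)=\alpha_\xi(a)\partial_\xi(b)+\beta_\xi(b)\partial_\xi(a).
\]
In particular, the kernel of $\partial_\xi$ is a proper subalgebra of $A$. For a tuple $f$, let $Z(f)$ be the closed subscheme of $P$ on which the sections defined by the entries of $f$ vanish. We need five facts.
\begin{itemize}
\item[(P1)] \textit{We have $Z(f)=P(A/R[f])$.} Indeed, the kernel of $A\otimes_{R[f]}A\to A$ is the quotient of $I$ by the ideal that the elements $f_i\otimes 1-1\otimes f_i$ generate.
\item[(P2)] \textit{If $A$ is module-finite over $R[f]$ and $Z(f)=\varnothing$, then $A=R[f]$.} In this case, $A\otimes_{R[f]}A\cong A$. Hence every fiber of $A$ over $R[f]$ has dimension at most $1$ as a vector space, and Nakayama's Lemma applies.
\item[(P3)] \textit{Every fiber of $Z(f)\to X\times_RX$ is empty or irreducible.} Off the diagonal, $P\to X\times_RX$ is an isomorphism. Over a point $x$ of the diagonal, the fiber of $Z(f)$ is the projective space of $\Omega(x)/\langle\dd f_1,\dd f_2,\ldots\rangle$.
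\item[(P4)] \textit{If $A$ has finitely many elements, then $f$ generates $A$ if and only if $f$ generates $\kappa(X)$ and the differentials $\dd f_i$ span $\Omega(x)$ for every $x\in X$.} The first condition keeps $Z(f)$ over the diagonal, and the second then makes $Z(f)$ empty, so (P2) applies. The converse is clear.
\item[(P5)] \textit{Conditions \textnormal{(1)} and \textnormal{(2)} of Theorem~\ref{theorem:main} imply that $\dim(P)\leqslant n-1$.} Use the dimension inequality recalled below. If $\xi$ lies off the diagonal, then $\kappa(\xi)$ has transcendence degree at most $2r$ over a residue field of $R$, so the closure of $\xi$ has dimension at most $d+2r$. If $\xi$ lies over a point $x$ of the diagonal, then its closure has dimension at most $\dim(A/x)+\dim(\Omega(x))-1$.
\end{itemize}

We call $\xi\in P$ \textit{vertical} if it lies over a finite point $x$ of the diagonal. In this case, $\partial_\xi$ factors through $\dd:A\to\Omega(x)$ and vanishes on $x^2$. If $\xi$ is neither closed nor vertical, then its image in $X\times_RX$ has an infinite residue field by (P3), so $\alpha_\xi(A)$ or $\beta_\xi(A)$ is infinite.

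Let $Z$ be a closed subset of $P$ of dimension at most $j$. The \textit{test points of $Z$ in dimension $j$} are the generic points of the $j$-dimensional irreducible components of $Z$. If $\partial_\xi(a)\neq 0$ at each of them, then $\dim(Z\cap Z(a))\leqslant j-1$. By (P3), a generic point of a component of $Z(f)$ is the generic point of its fiber in $Z(f)$, so at most one such point lies over any point of $X\times_RX$.

\subsection*{Results from the literature}

\textit{Neumann's Lemma}~\cite{Neu}: If a group is a finite union of cosets of subgroups, then it remains so after we delete the cosets of the subgroups of infinite index.

\textit{The dimension inequality}~\cite[Theorem~15.5]{Mat}: If $W\to V$ is a dominant morphism of finite type between integral Noetherian schemes, then $\dim(W)$ is at most $\dim(V)$ plus the transcendence degree of the extension of function fields.

\textit{Leading coefficients}~\cite[Chapter~III, Section~3]{Lam}: If $S$ is Noetherian and $\fb$ is an ideal of $S[T]$, then the ideal of leading coefficients of $\fb$ has height at least that of $\fb$. (The unit ideal has infinite height.) By iteration, an ideal of $R[T_1,\ldots,T_t]$ of height greater than $\dim(R)$ contains a polynomial whose leading coefficient is $1$ for the lexicographic order with $T_t>\cdots>T_1$.

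\textit{The valuative criterion for integrality}: An element $a\in A$ is integral over a subring $C$ if and only if $|a|\leqslant 1$ for every valuation on $A$ that is at most $1$ on $C$. Here, a \textit{valuation on $A$} is a homomorphism to a field followed by a multiplicatively written Krull valuation. For domains, see~\cite[Theorem~10.4]{Mat}; the general case follows by passing to minimal primes.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The case of an algebra with finitely many elements}\label{sec:finite}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this section, $A$ has finitely many elements. Our goal is Lemma~\ref{lemma:finite}, which will let us prescribe a generating tuple modulo an ideal of finite index. Related transitivity theorems for sets of points over finite fields are due to Maubach--Rauf~\cite{MR} and Caprace--Kassabov~\cite{CK}. We need to allow nilpotents and an arbitrary base ring, so we give a direct proof.

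\begin{lemma}\label{lemma:primitive}
Let $K\subseteq M\subseteq L$ be finite fields with $L=M(b)$. Then $L=K(b+c)$ for some $c\in M$.
\end{lemma}

\begin{proof}
For each prime $\ell$ dividing $[L:K]$, let $L_\ell$ be the subfield of $L$ with $[L:L_\ell]=\ell$. We need $b+c\notin L_\ell$ for every $\ell$. This is automatic when $M\subseteq L_\ell$. Otherwise, $[M:M\cap L_\ell]=\ell$, and the elements $c\in M$ with $b+c\in L_\ell$ form at most one coset of $M\cap L_\ell$. Hence, with $q:=|K|$ and $e:=[M:K]$, we exclude at most $\sum_{\ell\mid e}q^{e/\ell}<q^e$ elements of $M$.
\end{proof}

\begin{lemma}\label{lemma:local}
Suppose that $A$ is local with maximal ideal $\n$. Let $t\geqslant 2$, and suppose that $\dim(\Omega(\n))<t$. Then any two generating $t$-tuples of $A$ are equivalent.
\end{lemma}

\begin{proof}
Let $L:=A/\n$, let $K$ be the image of $R$ in $L$, and fix $\theta$ with $L=K(\theta)$. By (D), there are $b_1,\ldots,b_{t-1}\in A$ that all have residue $\theta$ and whose differentials span $\Omega(\n)$.

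Let $f$ be a generating $t$-tuple. By Lemma~\ref{lemma:primitive}, a move makes the residue of $f_1$ generate $L$ over $K$. Further moves give $f_2,\ldots,f_t$, and then $f_1$, the residue $\theta$. Let $\pi\in R[T]$ lift the minimal polynomial of $\theta$ over $K$, so that $\pi'(\theta)\neq 0$. For $i\neq j$ and $p\in R[T]$, adding $p(f_j)\pi(f_j)$ to $f_i$ preserves residues and adds $p(\theta)\pi'(\theta)\,\dd f_j$ to $\dd f_i$. So we can apply every elementary matrix over $L$ to $(\dd f_1,\ldots,\dd f_t)$. Since $\dim(\Omega(\n))<t$, the group $\operatorname{SL}_t(L)$ is transitive on spanning $t$-tuples, and we may assume that $\dd f_i=\dd b_i$ for $i<t$.

By (P4), any tuple that contains $f_i$ or $b_i$ for each $i<t$ generates $A$. We may therefore exchange $f_t$ for $b_1$, then $f_i$ for $b_{i+1}$ for $i=1,\ldots,t-2$ in turn, and finally $f_{t-1}$ for $0$. The resulting tuple does not depend on $f$.
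\end{proof}

\begin{lemma}\label{lemma:finite}
Suppose that $A$ is generated by $n\geqslant 2$ elements. Then any two generating $(n+1)$-tuples of $A$ are equivalent.
\end{lemma}

\begin{proof}
Fix a generating $n$-tuple $c$. Let $(g,z)$ be a generating tuple, where $g$ has length $n$. We carry $(g,z)$ to $(c,0)$ on one local factor of $A$ at a time, ignoring the factors not yet treated. So assume that $A=A'\times B$, where $(g,z)$ agrees with $(c,0)$ on $A'$ and where $B$ is local with maximal ideal $\n$. Let $\varepsilon:=(0,1)$. Two kinds of moves can be made on $B$ without any effect on~$A'$.
\begin{itemize}
\item[(a)] If $z$ is a unit on $B$, then $\varepsilon$ is a power of $z$. Hence we can make any move on $g$ over $R[z]$.
\item[(b)] If $z\equiv 0$ or $g\equiv c$ modulo $\n$, then we can add any element of $R[g]$ to $z$. To see this, write $\varepsilon=p(g,z)$ in the first case and $\varepsilon=p(c)$ in the second. Then $p(g,0)$, respectively $p(g)$, is zero on $A'$ and a unit on $B$. One of its powers is $\varepsilon$, so $\varepsilon\in R[g]$.
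\end{itemize}

From now on, we work on $B$. If $z\in\n$, use (b) to add $1$ to $z$. By (a) and Lemma~\ref{lemma:local}, applied to the field $B/\n$ over $R[z]$, we can arrange that $g\equiv c$ modulo $\n$. If $\Omega(\n)\neq 0$ and $\dd z=0$, then $g$ generates $B$ by (P4), so (b) and (D) let us make $\dd z\neq 0$ by adding an element of $\n$ to~$z$. In every case, $z$ is now a unit, and $\Omega(\n)/\langle\dd z\rangle$ has dimension less than $n$. By (a) and Lemma~\ref{lemma:local}, applied to $B$ over $R[z]$, we can arrange that $g=c$. A last use of (b) makes $z=0$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The case of a module-finite algebra}\label{sec:module-finite}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this section, $n$ and $D$ are positive integers, and we assume the following:
\begin{enumerate}
\item $A$ is generated by $D$ elements as an $R$-module.
\item $\dim(P)\leqslant n-1$ and $\lambda_R(A)\leqslant n$.
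\end{enumerate}
We impose no bound on $\dim(R)$. As in the theorems of Pleasants and Lenstra, small residue fields require separate treatment. Let $\Sigma$ be the finite set of all finite points of $\Spec(R)$ of norm at most $2nD^2$. Let $\fa$ be their intersection, with $\fa:=R$ if $\Sigma=\varnothing$, and let $P^\circ$ be the open subset of $P$ lying over $\Spec(R)\setminus\Sigma$.

The ring $A/\fa A$ has finitely many elements, and its reduced quotient is generated by $n$ elements. By (P3), we have $\dim(\Omega(x))\leqslant n$ for every $x\in X$. Using (D) and the Chinese Remainder Theorem, we can adjust those $n$ elements so that their differentials span $\Omega(x)$ for every $x$ over $\Sigma$. By (P4), we obtain an $n$-tuple $c$ in $A$ that generates $A/\fa A$. We fix $c$, and we note the following:
\begin{itemize}
\item[($*$)] If $h\equiv c$ modulo $\fa A$ and $Z(h)\cap P^\circ=\varnothing$, then $h$ generates $A$.
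\end{itemize}
Indeed, if $\xi\in Z(h)$ lay over $\Sigma$, then $\partial_\xi$ would vanish on $R[h]+\fa A=A$. So $Z(h)=\varnothing$, and (P2) applies.

\begin{lemma}\label{lemma:avoid}
Let $M$ be an $R$-submodule of $A$, and let $a\in A$ be such that $M$ and $a$ together generate $A$. Let $Z_1,\ldots,Z_s$, where $s\leqslant 2n$, be sets of the form $Z(f)\cap P^\circ$. Then there is $b\in a+\fa M$ such that $Z(b)$ contains no irreducible component of any $Z_i$.
\end{lemma}

\begin{proof}
Let $\xi$ be the generic point of a component of some $Z_i$, let $\p$ be its image in $\Spec(R)$, and let $H_\xi:=\{y\in\fa M:\partial_\xi(a+y)=0\}$. We must show that the sets $H_\xi$ do not cover $\fa M$. If $\partial_\xi(M)=0$, then $\partial_\xi(a)\neq 0$, and $H_\xi$ is empty. Otherwise, since $\fa\not\subseteq\p$, the group $\partial_\xi(\fa M)$ is a nonzero torsion-free $R/\p$-module. Then $H_\xi$ is empty or a coset of a subgroup of index at least $|R/\p|$.

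By Neumann's Lemma, we may discard every $\xi$ for which $R/\p$ is infinite. The remaining points lie over finitely many maximal ideals $\m\notin\Sigma$, and $\fa M\to\prod_\m M/\m M$ is surjective. If $\xi$ lies over $\m$, then membership in $H_\xi$ depends only on the class in $M/\m M$, and $H_\xi$ excludes at most the fraction $1/|R/\m|$ of these classes. At most $D^2$ points of $X\times_RX$ lie over $\m$, so at most $sD^2<|R/\m|$ of our points $\xi$ do. Hence some class survives for every $\m$.
\end{proof}

\begin{lemma}\label{lemma:mf-exist}
The algebra $A$ is generated by $n$ elements.
\end{lemma}

\begin{proof}
For $j=1,\ldots,n$, Lemma~\ref{lemma:avoid} with $M=A$ supplies $h_j\in c_j+\fa A$ such that $Z(h_1,\ldots,h_j)\cap P^\circ$ has dimension at most $n-1-j$. Now apply ($*$).
\end{proof}

\begin{lemma}\label{lemma:mf-unique}
If $n\geqslant 2$, then any two generating $(n+1)$-tuples of $A$ are equivalent.
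\end{lemma}

\begin{proof}
Let $f=(f_0,\ldots,f_n)$ and $g=(g_0,\ldots,g_n)$ generate $A$. By Lemma~\ref{lemma:finite}, we may assume that both are congruent to $(0,c_1,\ldots,c_n)$ modulo $\fa A$. For $i=n,\ldots,1$ in turn, apply Lemma~\ref{lemma:avoid} to $a=f_i$, to the module $M$ spanned by the other entries of $f$, and to the set $Z(f_{i+1},\ldots,f_n)\cap P^\circ$. These moves preserve the congruence and yield
\[
\dim(Z(f_{i+1},\ldots,f_n)\cap P^\circ)\leqslant i-1\qquad(0\leqslant i\leqslant n).
\]
Treat $g$ in the same way.

Next, for $j=1,\ldots,n$ in turn, choose $h_j\in c_j+\fa A$ by applying Lemma~\ref{lemma:avoid} with $M=A$ to the sets
\[
Z(h_1,\ldots,h_{j-1},f_{i+1},\ldots,f_n)\cap P^\circ\qquad(j\leqslant i\leqslant n)
\]
and to their analogues for $g$. There are at most $2n$ sets in all. For every $i\in\{0,\ldots,n\}$, the tuple $(h_1,\ldots,h_i,f_{i+1},\ldots,f_n)$ now satisfies the hypotheses of ($*$), so it generates $A$. We may therefore exchange $f_i$ for $h_{i+1}$ for $i=0,\ldots,n-1$ in turn, and then $f_n$ for $0$. Thus $f$ is equivalent to $(h_1,\ldots,h_n,0)$, and so is $g$.
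\end{proof}

The next section supplies the tools that reduce an arbitrary algebra to this case.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Our main lemma}\label{sec:main-lemma}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In Sections~\ref{sec:main-lemma}--\ref{sec:unique}, we assume that $\dim(R)\leqslant d$ and that the fibers of $X\to\Spec(R)$ have dimension at most $r$. We set
\[
k:=d+r.
\]
Three preparatory results precede our main lemma. The first is the change of variables of Nagata and Suslin (see~\cite[Chapter~III]{Lam}), with a congruence condition added.

\begin{lemma}\label{lemma:normalize}
Let $f$ be a generating tuple of length at least $k$, and let $J$ be an ideal of finite index in $A$. Then $f$ is equivalent to a tuple $f'$ with $f'\equiv f$ modulo $J$ such that $A$ is module-finite over the subalgebra generated by the entries of $f'$ in any $k$ positions fixed in advance.
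\end{lemma}

\begin{proof}
Suppose that $A$ is module-finite over $R[f_1,\ldots,f_t]$ for some $t>k$. By descending induction and renumbering, it suffices to change $f_2,\ldots,f_t$ by moves that are trivial modulo $J$ so that $f_1$ becomes integral over $R[f_2,\ldots,f_t]$.

Let $\fb$ be the kernel of the map $R[T_1,\ldots,T_t]\to A$ with $T_i\mapsto f_i$. By lying over, the residue field of a prime containing $\fb$ embeds into a residue field of $A$, so it has transcendence degree at most $r$ over the corresponding residue field of $R$. Hence $\fb$ has height at least $t-r>d$, and $\fb$ contains a polynomial $F$ with lexicographic leading coefficient $1$. Let $N$ exceed every exponent in $F$, and let $\varphi\in\ZZ[T]$ be monic of positive degree with $\varphi(f_1)\in J$. Substituting $T_i+\varphi(T_1)^{N^{i-1}}$ for $T_i$, for each $i\geqslant 2$, makes $F$ monic in $T_1$. So we may replace $f_i$ with $f_i-\varphi(f_1)^{N^{i-1}}$ for $i=2,\ldots,t$.
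\end{proof}

The second result confines Dedekind's obstruction to a finite set that is known before any generators are chosen.

\begin{lemma}\label{lemma:capacity}
There is an integer $Q_0$ such that the set $X_0$ of all finite points of $X$ of norm at most $Q_0$ has the following property. Let $Y\supseteq X_0$ be a finite set of finite points, and let $b'$ be a tuple of length at least $r+1$. Then there is a tuple $b\equiv b'$ modulo $J(X_0)$ such that $(u,b)$ generates $\kappa(Y)$ for every tuple $u$ for which $(u,b')$ generates $\kappa(X_0)$.
\end{lemma}

\begin{proof}
We first claim that there is a constant $\Gamma$ such that, for every finite field $F$ that is an $R$-algebra, there are at most $\Gamma|F|^r$ homomorphisms $A\to F$ over $R$. Since $R$ has finitely many minimal primes, we may assume for this claim that $R$ is a domain. By Noether normalization on the generic fiber, there is a nonzero $s\in R$ such that $A_s$ is zero or module-finite over a polynomial ring over $R_s$ in at most $r$ variables. This proves the claim for the fields in which $s$ is nonzero. Noetherian induction, applied to $R/sR$, handles the others.

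Choose $Q_0$ so that the multiplicative group of every field with $Q>Q_0$ elements has at least $\Gamma$ generators. If $F$ is such a field and an $R$-algebra, then there are at least $\Gamma Q^r$ surjections $R[T_1,\ldots,T_{r+1}]\to F$. Hence $A$ has no more maximal ideals with residue field $F$ over $R$ than this polynomial ring has. It follows that $\kappa(Y\setminus X_0)$ is generated by $r+1$ elements.

By the Chinese Remainder Theorem, there is $b\equiv b'$ modulo $J(X_0)$ that generates $\kappa(Y\setminus X_0)$. For $u$ as in the statement, $R[u,b]$ maps onto both $\kappa(X_0)$ and $\kappa(Y\setminus X_0)$. These two rings have no residue fields of the same size, so the two kernels are comaximal, and $R[u,b]$ maps onto the product.
\end{proof}

We fix $Q_0$ and $X_0$ from now on. The third result deals with vertical points, where the image of $\partial_\xi$ is finite and Neumann's Lemma is of no help.

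\begin{lemma}\label{lemma:vertical}
Let $C$ be a finitely generated subalgebra of $A$, let $a\in A$ satisfy $C[a]=A$, let $J$ be an ideal of finite index in $A$, and let $\Xi$ be a finite set of vertical points. Assume one of the following:
\begin{enumerate}
\item[\textnormal{(i)}] $C=A$; the ideal $J$ has the form $J(Y)$; and at most two members of $\Xi$ lie over any point of $X$.
\item[\textnormal{(ii)}] For every maximal ideal $y$ of $C$ lying under a member of $\Xi$, we have $C\cap J\not\subseteq y$, and fewer than $|C/y|$ members of $\Xi$ lie over $y$.
\end{enumerate}
Then there is $b\in a+(C\cap J)$ with $\partial_\xi(b)\neq 0$ for every $\xi\in\Xi$.
\end{lemma}

\begin{proof}
Let $y_1,\ldots,y_l$ be the maximal ideals of $C$ lying under members of $\Xi$. In both cases, the Chinese Remainder Theorem shows that $J\cap y_1\cap\cdots\cap y_l$ maps onto $\prod_jy_j/y_j^2$. If $\xi$ lies over $y_j$, then $\partial_\xi$ induces a $(C/y_j)$-linear map on $y_j/y_j^2$, whose image is $\partial_\xi(C)$ by (D). So it suffices to find, for each $j$, a class $w\in y_j/y_j^2$ with $\partial_\xi(a)+\partial_\xi(w)\neq 0$ for all $\xi$ over $y_j$.

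In Case (i), the element $a$ has the same differential as some $a_0\in y_j$. Hence the excluded classes form the translate by $-a_0$ of a union of at most two proper subspaces, and no group is a union of two proper subgroups. In Case (ii), a point $\xi$ excludes nothing if $\partial_\xi(C)=0$, since then $\partial_\xi(a)\neq 0$. Otherwise, it excludes at most one coset of a proper subspace. Fewer than $|C/y_j|$ such cosets cannot cover the finite vector space $y_j/y_j^2$.
\end{proof}

Suppose that $A$ is module-finite over $R[v]$, where $v=(v_1,\ldots,v_k)$. We say that $u\in A$ \textit{dominates $v_i$} if $|u|>1$ for every valuation on $A$ that is at most $1$ on $R$ and satisfies $|v_i|=\max_j|v_j|>1$. The point of this definition is the following:
\begin{itemize}
\item[($**$)] If $u_i$ dominates $v_i$ for every $i$, then $A$ is module-finite over $R[u_1,\ldots,u_k]$.
\end{itemize}
Indeed, a valuation that is at most $1$ on $R[u_1,\ldots,u_k]$ must be at most $1$ on every $v_j$, so every $v_j$ is integral over this subalgebra. Our main lemma states that domination, general position, and a congruence can all be achieved at once.

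\begin{lemma}[Main Lemma]\label{lemma:main}
Suppose that $A$ is module-finite over $R[v_1,\ldots,v_k]$. Let $C$ be a subalgebra containing $v_1,\ldots,v_k$, let $a\in A$ satisfy $C[a]=A$, and let $J$ be an ideal of finite index in $A$. Let $\Xi$ be a finite set of nonclosed points of $P$ such that $\partial_\xi(a)\neq 0$ for every vertical $\xi\in\Xi$. Then, for each $i\in\{1,\ldots,k\}$, there is $u\in a+(C\cap J)$ that dominates $v_i$ and satisfies $\partial_\xi(u)\neq 0$ for every $\xi\in\Xi$.
\end{lemma}

\begin{proof}
Replace $J$ with its intersection with the ideals $x^2$, where $x$ runs over the points of $X$ under the vertical members of $\Xi$. The index of $J$ remains finite, and now every element of $a+J$ satisfies the required condition at the vertical points. If $\partial_\xi(C)=0$, then $\partial_\xi(a)\neq 0$, so every element of $a+C$ satisfies the required condition at $\xi$. We may therefore assume that $\Xi$ consists of $l$ points, each of which is nonvertical with $\partial_\xi(C)\neq 0$.

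We claim that $\partial_\xi(C)$ is infinite for every $\xi\in\Xi$. One of $\alpha_\xi(A)$ and $\beta_\xi(A)$ is infinite; by symmetry, say the first is. Since $A$ is module-finite over $C$, the ring $\alpha_\xi(C)$ is also infinite. Choose $b\in C$ with $\partial_\xi(b)\neq 0$. For every $c\in C$, we have
\[
\alpha_\xi(c)\,\partial_\xi(b)=\partial_\xi(cb)-\beta_\xi(b)\,\partial_\xi(c).
\]
The left side takes infinitely many values as $c$ varies, and the claim follows.

Since $C\cap J$ has finite index in $C$, the kernel of $\partial_\xi$ on $C\cap J$ has infinite index. By Neumann's Lemma, we can successively choose $w_0,\ldots,w_l\in C\cap J$ so that, for every $\xi\in\Xi$, the values $\partial_\xi(w_0),\ldots,\partial_\xi(w_l)$ are distinct.

Each $a+w_j$ is a root of a monic polynomial whose coefficients are polynomials over $R$ in $v_1,\ldots,v_k$. Let $e$ bound the total degrees of all these coefficients. Choose a monic $\varphi\in\ZZ[T]$ of positive degree with $\varphi(v_i)\in J$, and define
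\[
u^{(j)}:=a+w_j+\varphi(v_i)^{e+1}\in a+(C\cap J)\qquad(0\leqslant j\leqslant l).
\]
Consider a valuation that is at most $1$ on $R$ and satisfies $\rho:=|v_i|=\max_s|v_s|>1$. The integral equations give $|a+w_j|\leqslant\rho^e$, whereas $|\varphi(v_i)^{e+1}|\geqslant\rho^{e+1}$. Thus every $u^{(j)}$ dominates~$v_i$. Each of the $l$ points $\xi$ has $\partial_\xi(u^{(j)})=0$ for at most one $j$, so one of these $l+1$ elements is as required.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Our main theorem and two corollaries}\label{sec:main-theorem}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We now restate our main theorem in the notation of Section~\ref{sec:foundations} and prove it.

\begin{theorem}[Main Theorem, cf.~Theorem~\ref{theorem:main}]\label{theorem:main-later}
Let $A$ be a finitely generated algebra over a Noetherian ring $R$ of dimension at most $d$, with fibers of dimension at most $r$. Assume the following:
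\begin{enumerate}
\item $n\geqslant d+2r+1$.
\item $n\geqslant\dim(A/x)+\dim(\Omega(x))$ for every $x\in X$.
\end{enumerate}
Then $\mu_R(A)\leqslant n$ if and only if $\lambda_R(A)\leqslant n$.
\end{theorem}

\begin{proof}
We always have $\lambda_R(A)\leqslant\mu_R(A)$. Conversely, suppose that $\lambda_R(A)\leqslant n$, and choose an $n$-tuple $c$ in $A$ that generates $\kappa(X_0)$. By Lemma~\ref{lemma:normalize}, there is a $k$-tuple $v$ such that $A$ is module-finite over $R[v]$.

We construct $u_1,\ldots,u_k$ so that $u_i\equiv c_i$ modulo $J(X_0)$, the element $u_i$ dominates $v_i$, and
\[
\dim(Z(u_1,\ldots,u_i))\leqslant n-1-i.
\]
For $i=0$, the inequality is (P5). Suppose that $u_1,\ldots,u_{i-1}$ have been chosen, and let $\Xi$ be the set of test points of $Z(u_1,\ldots,u_{i-1})$ in dimension $n-i$. These points are not closed, since $n-i\geqslant n-k\geqslant r+1$. At most one vertical member of $\Xi$ lies over any point of $X$. Lemma~\ref{lemma:vertical}(i) therefore gives $a\in c_i+J(X_0)$ with $\partial_\xi(a)\neq 0$ for every vertical $\xi\in\Xi$. Our main lemma, with $C=A$ and $J=J(X_0)$, then gives $u_i$.

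Let $u:=(u_1,\ldots,u_k)$. By ($**$), the algebra $A$ is module-finite over $R[u]$. By (P1), we have $\dim(P(A/R[u]))\leqslant n-k-1$. The tuple $(u,c_{k+1},\ldots,c_n)$ generates $\kappa(X_0)$, and $n-k\geqslant r+1$, so Lemma~\ref{lemma:capacity} shows that $\lambda_{R[u]}(A)\leqslant n-k$. By Lemma~\ref{lemma:mf-exist}, the algebra $A$ is generated by $n-k$ elements over $R[u]$, and hence by $n$ elements over $R$.
\end{proof}

\begin{corollary}[Joint Generalization of Forster and Holme--Kaliman--Srinivas]\label{corollary:formula}
Let $A$, $R$, $d$, and $r$ be as in Theorem~\ref{theorem:main-later}, and let $\omega$ be the maximum of $\dim(A/x)+\dim(\Omega(x))$ over all $x\in X$. Then
\[
\lambda_R(A)\leqslant\mu_R(A)\leqslant\max\{d+2r+1,\ \omega,\ \lambda_R(A)\}.
\]
If $A$ is smooth over $R$, then $\omega$ may be omitted from the maximum.
\end{corollary}

\begin{proof}
Apply our main theorem with $n$ equal to the maximum. If $A$ is smooth, then $\dim(\Omega(x))\leqslant r$ and $\dim(A/x)\leqslant d+r$, so $\omega\leqslant d+2r$.
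\end{proof}

\begin{remark}
If $R$ is an infinite field, then $d=0$ and $\lambda_R(A)=0$, and we recover Holme--Kaliman--Srinivas. To recover Forster, let $M$ be a faithful finitely generated $R$-module, and let $A:=R\oplus M$ with $M^2=0$. Then $r=0$ and $\lambda_R(A)=0$, and $\omega$ is the maximum of $\dim(R/\p)+\dim(M\otimes_R\kappa(\p))$, which is at least $\dim(R)+1$. Generators of the algebra $A$ project to generators of the module $M$, so $M$ is generated by $\omega$ elements. We work with Krull dimension, so we do not recover the refinements in~\cite{Swa} and~\cite{FR} that use the maximal spectrum.
\end{remark}

The case $\delta=1$ of our second corollary includes the theorem of Pleasants.

\begin{corollary}[{cf.~Theorem~\ref{theorem:short}}]\label{corollary:regular}
Let $A$ be a regular domain of dimension $\delta$ that is finitely generated as a ring. Let $n\geqslant 2\delta$ if $A$ has characteristic $0$, and let $n\geqslant 2\delta+1$ otherwise. Then $\mu_\ZZ(A)\leqslant n$ if and only if, for every prime power $Q$, the ring $A$ has no more maximal ideals of index $Q$ than $\ZZ[T_1,\ldots,T_n]$ has.
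\end{corollary}

\begin{proof}
In characteristic $0$, take $(R,d,r)=(\ZZ,1,\delta-1)$. In characteristic $p$, take $(R,d,r)=(\FF_p,0,\delta)$. Condition (1) holds in both cases. Every maximal ideal $x$ of $A$ is a finite point, so (D) shows that $\Omega(x)$ is a quotient of $x/x^2$, which has dimension at most $\delta$. By Nakayama's Lemma, $\dim(\Omega(x))\leqslant\delta$ for every $x\in X$. Hence Condition (2) holds, and our main theorem applies.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Our uniqueness theorem}\label{sec:unique}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Closed embeddings of $X$ into $\Aff^{n+1}_R$ are the same as generating $(n+1)$-tuples of $A$, and elementary automorphisms act on them by moves. Throughout this section, we assume the hypotheses of Theorem~\ref{theorem:unique}. Thus
\[
\dim(P)\leqslant n-1,\qquad n\geqslant 2k,\qquad n-k\geqslant\max\{r+1,2\},
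\]
and we may fix an $n$-tuple $c$ in $A$ that generates $\kappa(X_0)$.

Call a $k$-tuple $u$ \textit{admissible} if $A$ is module-finite over $R[u]$, if $\dim(Z(u))\leqslant n-k-1$, and if $u$ is congruent modulo $J(X_0)$ to $(c_1,\ldots,c_k)$ or to $(c_{k+1},\ldots,c_{2k})$. For such a tuple, Lemma~\ref{lemma:capacity} gives $\lambda_{R[u]}(A)\leqslant n-k$. Lemma~\ref{lemma:mf-unique}, applied over $R[u]$, therefore yields the following:
\begin{itemize}
\item[($\dagger$)] Two generating $(n+1)$-tuples that begin with the same admissible $k$-tuple are equivalent.
\end{itemize}
The next lemma repeats the construction from the proof of our main theorem, but it uses only moves.

\begin{lemma}\label{lemma:admissible}
Every generating $(n+1)$-tuple $f$ is equivalent to one that begins with an admissible tuple congruent to $(c_1,\ldots,c_k)$ modulo $J(X_0)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lemma:finite}, we may assume that $f\equiv(c,0)$ modulo $J(X_0)$. By Lemma~\ref{lemma:normalize}, we may also assume that $A$ is generated by some number $D$ of elements as a module over $R[v]$, where $v:=(f_{k+1},\ldots,f_{2k})$. No later move will alter $v$. Let $Y$ be the set of points of $X$ that lie over finite points of $\Spec(R[v])$ of norm at most $\max\{D,Q_0\}$. This is a finite set of finite points containing $X_0$.

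\textit{Step 1: Residues on $Y$.} By Lemma~\ref{lemma:capacity}, there is an $(n-k)$-tuple $b$ that generates $\kappa(Y)$ over $R[v]$ and is congruent to $(c_1,\ldots,c_k,c_{2k+1},\ldots,c_n)$ modulo $J(X_0)$. By Lemma~\ref{lemma:finite}, applied to $\kappa(Y)$ over $R[v]$, we may assume that the entries of $f$ outside $v$ are congruent to $(b,0)$ modulo $J(Y)$. In particular, $(f_1,\ldots,f_n)$ generates $\kappa(Y)$.

\textit{Step 2: Differentials on $Y$.} Let $x\in Y$ have norm $Q$. By Step 1, a move on $f_{n+1}$ gives it residue $1$ at $x$ and residue $0$ at the other points of $Y$. For $i\leqslant k$ and $j\neq i$, consider the move that adds $f_{n+1}^2(f_j-f_j^Q)$ to $f_i$. It changes no residue on $Y$, it adds $\dd f_j$ to $\dd f_i$ in $\Omega(x)$, and it changes no differential at the other points of $Y$. The differentials of all the entries of $f$ span $\Omega(x)$, and $\dim(\Omega(x))\leqslant n$. Hence, for $i=1,\ldots,k$ in turn, we can place $\dd f_i$ outside the span of $\dd f_1,\ldots,\dd f_{i-1}$ unless that span is all of $\Omega(x)$. After treating each $x\in Y$ in this way, we have
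\[
\dim(\Omega(x)/\langle\dd f_1,\ldots,\dd f_i\rangle)\leqslant n-i\qquad(x\in Y,\ 1\leqslant i\leqslant k).
\]

\textit{Step 3: General position.} Let $J:=J(Y)^2$. For $i=1,\ldots,k$ in turn, we replace $f_i$, by a move, with an element $u_i\in f_i+J$ that dominates $v_i$ and satisfies $\dim(Z(u_1,\ldots,u_i))\leqslant n-1-i$. Let $C$ be the subalgebra generated by the current entries other than $f_i$, and let $\Xi$ be the set of test points of $Z(u_1,\ldots,u_{i-1})$ in dimension $n-i$.

Let $\xi\in\Xi$ be vertical over $x$. If $x\in Y$, then Step 2 and (P3) show that the fiber of $Z(u_1,\ldots,u_{i-1},f_i)$ over $x$ has dimension less than $n-i$. So $\partial_\xi$ is nonzero on $f_i$, and hence on every element of $f_i+J$. If $x\notin Y$, then $y_0:=x\cap R[v]$ has norm greater than $\max\{D,Q_0\}$. Thus $y_0$ does not contain $J\cap R[v]$, and at most $D$ points of $X$ lie over $y_0$. Consequently, the vertical members of $\Xi$ that do not lie over $Y$ satisfy Lemma~\ref{lemma:vertical}(ii). We obtain $a\in f_i+(C\cap J)$ with $\partial_\xi(a)\neq 0$ for every vertical $\xi\in\Xi$, and our main lemma gives $u_i\in a+(C\cap J)$.

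By ($**$), the tuple $(u_1,\ldots,u_k)$ is admissible, and it has the required residues on $X_0$.
\end{proof}

It remains to link two admissible tuples. We do so through a third.

\begin{lemma}\label{lemma:link}
Let $u$ and $u'$ be admissible tuples congruent to $(c_1,\ldots,c_k)$ modulo $J(X_0)$. Then there is an admissible tuple $h$ such that both $(u,h)$ and $(u',h)$ extend to generating $(n+1)$-tuples.
\end{lemma}

\begin{proof}
Choose $D$ so that $A$ is generated by $D$ elements as a module over each of $R[u]$ and $R[u']$. Let $Y\supseteq X_0$ be the finite set of points of $X$ that lie over a finite point of $\Spec(R[u])$ or $\Spec(R[u'])$ of norm at most $\max\{D,Q_0\}$. By Lemma~\ref{lemma:capacity}, there is a tuple $b=(b_1,\ldots,b_{n-k})$, congruent to $(c_{k+1},\ldots,c_n)$ modulo $J(X_0)$, such that $(u,b)$ and $(u',b)$ both generate $\kappa(Y)$.

For $i=1,\ldots,k$, we choose $h_i\in b_i+J(Y)$, dominating $u_i$, so that the tuple $h_{\leqslant i}:=(h_1,\ldots,h_i)$ satisfies
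\[
\dim(Z(h_{\leqslant i}))\leqslant n-1-i
\]
and so that $Z(u,h_{\leqslant i})$ and $Z(u',h_{\leqslant i})$ have dimension at most $n-k-i$. These bounds hold for $i=0$. At stage $i$, let $\Xi$ consist of the test points of $Z(h_{\leqslant i-1})$ in dimension $n-i$ and those of $Z(u,h_{\leqslant i-1})$ and $Z(u',h_{\leqslant i-1})$ in dimension $n-k-i+1$. Both dimensions are positive. We may delete from $\Xi$ every point that has another member of $\Xi$ in its closure, since a section that is nonzero at a point is nonzero at its generalizations. Over a given finite point of the diagonal, each of the three sets contributes at most one test point, and a test point from the first set has the others in its closure by (P3). So at most two remain. Lemma~\ref{lemma:vertical}(i) and our main lemma, with $C=A$ and $v=u$, now give $h_i$. The resulting tuple $h$ is admissible.

Let $t:=n+1-2k\geqslant 1$. The algebra $A$ is module-finite over $R[u,h]$, and $\dim(Z(u,h))\leqslant t-1$. By Lemma~\ref{lemma:mf-exist} and symmetry, it suffices to show that $\lambda_{R[u,h]}(A)\leqslant t$. By the Chinese Remainder Theorem in $R[u]$, we need only consider a set $Y'$ of points lying over a single finite point $y$ of $\Spec(R[u])$. If $y$ has norm at most $\max\{D,Q_0\}$, then $Y'\subseteq Y$, and $b_{k+1},\ldots,b_{n-k}$ generate $\kappa(Y')$ over $R[u,h]$. Otherwise, $\kappa(Y')$ is a product of extensions of $\kappa(y)$ of total degree at most $D<|\kappa(y)|$. Choose a primitive element for each factor, and translate these in turn by elements of $\kappa(y)$ so that their minimal polynomials are distinct. This is possible because each root of an earlier minimal polynomial excludes at most one translation. So a single element generates $\kappa(Y')$ over $R[u]$.
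\end{proof}

\begin{theorem}[{cf.~Theorem~\ref{theorem:unique}}]\label{theorem:unique-later}
Assume Conditions \textnormal{(1)} and \textnormal{(2)} of Theorem~\ref{theorem:main-later}, and suppose that
\[
n\geqslant\max\{\lambda_R(A),\ 2(d+r),\ d+r+2\}.
\]
Then any two generating $(n+1)$-tuples of $A$ are equivalent.
\end{theorem}

\begin{proof}
By Lemma~\ref{lemma:admissible}, we may assume that the two tuples begin with admissible tuples $u$ and $u'$ as in Lemma~\ref{lemma:link}. That lemma gives generating $(n+1)$-tuples $(u,h,w)$ and $(u',h,w')$ with $h$ admissible. By ($\dagger$), these are equivalent to the two given tuples. They are also equivalent to $(h,-u,w)$ and $(h,-u',w')$, respectively, and the last two tuples are equivalent by ($\dagger$).
\end{proof}

\begin{remark}
Taking $A$ to be a polynomial ring in $r\geqslant 1$ variables, we find that elementary automorphisms carry every closed embedding $\Aff^r_R\to\Aff^m_R$ to the standard one, provided that $m\geqslant\max\{d+2r+2,\,2d+2r+1\}$. The bound is $2r+2$ over any field and $2r+3$ over $\ZZ$. We do not know whether the hypothesis $n\geqslant 2(d+r)$ in Theorem~\ref{theorem:unique-later} can be removed when $d\geqslant 2$. For module-finite algebras, Lemma~\ref{lemma:mf-unique} shows that it can.
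\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Three examples}\label{sec:examples}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We begin with the example announced in the introduction. A square matrix is idempotent of rank $1$ exactly when its $2\times 2$ minors vanish and its trace is $1$.

\begin{example}[{cf.~Example~\ref{example:idempotent}}]\label{example:idempotent-later}
\textit{Let $N\geqslant 2$, and let $A$ be the quotient of $\ZZ[T_{i,j}:1\leqslant i,j\leqslant N]$ by the $2\times 2$ minors of $(T_{i,j})$ and by $T_{1,1}+\cdots+T_{N,N}-1$. Then $A$ is generated by $4N-2$ elements, and any two generating tuples of length $4N-1$ are equivalent.}
\end{example}

\begin{proof}
The Segre embedding identifies $\Spec(A)$ with a nonempty open subscheme of $\PP^{N-1}_\ZZ\times\PP^{N-1}_\ZZ$. Hence $A$ is smooth over $\ZZ$ of relative dimension $2N-2$, and Conditions (1) and (2) hold for $n:=4N-2$. There are at most $(2Q^{N-1})^2\leqslant Q^{2N}\leqslant Q^{n-1}$ homomorphisms $A\to\FF_Q$, whereas there are at least $Q^{n-1}$ surjections $\ZZ[T_1,\ldots,T_n]\to\FF_Q$. So $\lambda_\ZZ(A)\leqslant n$, and Theorems~\ref{theorem:main-later} and~\ref{theorem:unique-later} apply.
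\end{proof}

This ring contains no field, so neither Holme--Kaliman--Srinivas nor Nguyen applies to it. It is not module-finite over $\ZZ$, which rules out Pleasants, Lenstra, and Kravchenko--Mazur--Petrenko. One could apply First--Reichstein over a Noether normalization, but one would then need a bound on the number of generators of every fiber of the normalization. Arranging such a bound is the task of Section~\ref{sec:main-lemma}.

The next two examples are classical. They show that, for $\delta=1$, neither threshold in Theorem~\ref{theorem:short} can be lowered.

\begin{example}\label{example:cubic}
\textit{The ring of integers $A$ of $\QQ(\sqrt[3]{175})$ has $\lambda_\ZZ(A)\leqslant 1$ and $\mu_\ZZ(A)=2$.}
\end{example}

\begin{proof}
Let $\alpha:=\sqrt[3]{175}$ and $\beta:=\sqrt[3]{245}$. Since $175\not\equiv\pm 1$ modulo $9$, the elements $1,\alpha,\beta$ form an integral basis. We have $\alpha^2=5\beta$, $\beta^2=7\alpha$, and $\alpha\beta=35$. Hence $\alpha$ generates $A/pA$ for $p\neq 5$, and $\beta$ generates $A/5A$, so $\lambda_\ZZ(A)\leqslant 1$. For integers $s$ and $t$ not both zero, $\ZZ[s\alpha+t\beta]$ has index $|5s^3-7t^3|$ in $A$. This is never $1$, because $5s^3\not\equiv\pm 1$ modulo $7$.
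\end{proof}

\begin{example}\label{example:curve}
\textit{Let $q\geqslant 3$, and let $A$ be the coordinate ring of the complement of one closed point of degree at least $3$ in a smooth projective curve of genus $2$ over $\FF_q$. Then $\lambda_{\FF_q}(A)\leqslant 2$ and $\mu_{\FF_q}(A)=3$.}
\end{example}

\begin{proof}
The projective curve is a double cover of $\PP^1$, so it has at most $2(Q+1)\leqslant qQ$ points over an extension $\FF_Q$ of $\FF_q$. At least $q$ elements generate $\FF_Q$ over $\FF_q$, so there are at least $qQ$ surjections $\FF_q[T_1,T_2]\to\FF_Q$. Thus $\lambda_{\FF_q}(A)\leqslant 2$, and Corollary~\ref{corollary:formula} gives $\mu_{\FF_q}(A)\leqslant 3$. The canonical class has degree $2$, so it is not a multiple of the deleted point, and $\Omega_{A/\FF_q}$ is not free. A smooth closed curve in the affine plane has a free module of differentials, so $\mu_{\FF_q}(A)>2$.
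\end{proof}

Bloch, Murthy, and Szpiro~\cite{BMS} construct, for every $r\geqslant 1$, smooth complex affine varieties of dimension $r$ that do not embed into $\Aff^{2r}$. So Condition (1) of our main theorem is sharp for $d=0$ and every $r\geqslant 1$. We make no claim that the thresholds in Theorem~\ref{theorem:short} are optimal for each $\delta\geqslant 2$.

To summarize, above a threshold that depends only on dimensions and on $\Omega_{A/R}$, the Algebra Generation Problem reduces to Dedekind's count of maximal ideals. In positive relative dimension over a field or a Dedekind domain, one further generator makes the solution unique up to elementary automorphisms.

\end{document}
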